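\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryD}{Corollary D}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Bp}{\mathbf{B}_+}
\newcommand{\Bm}{\mathbf{B}_-}
\newcommand{\Bst}{\mathbf{B}}
\newcommand{\yb}{Y_\bullet}
\newcommand{\body}[1]{\widetilde{\Delta}_{\yb}(#1)}
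\newcommand{\ses}[2]{\epsilon(\|#1\|;#2)}
\newcommand{\vb}{\bar v}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{Infinitesimal Newton--Okounkov bodies at singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The aim of this paper is to detect local positivity of divisors by convex geometry at the singular points of a projective variety.

For smooth complex varieties this was achieved by K\"uronya and Lozovanu \cite{KL}. Given a big divisor $D$ and a point $x$, they study the Newton--Okounkov bodies of $D$ for linear flags in the exceptional divisor of the blow-up of $x$. Their main theorem \cite[Theorem 4.1]{KL} says that such a body contains an inverted standard simplex exactly when $x$ lies outside the augmented base locus $\Bp(D)$. They also identify the size of the largest such simplex with the moving Seshadri constant $\ses{D}{x}$. Versions for flags on the variety itself are found in \cite{KL2,CHPW}. Park and Shin \cite{PS} carried the ampleness criterion and the Seshadri formula over to positive characteristic, and Fulger and Lozovanu \cite{FL} refined the formula to successive minima. All of these are statements about smooth points.

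Two things change at a singular point. There is no reason for a simplex to appear. Moreover, the criterion for $\Bp(D)$ depends on the theorem of Ein--Lazarsfeld--Musta\c t\u a--Nakamaye--Popa \cite{ELMNP2} that restricted volumes tend to zero along the components of $\Bp(D)$, which they prove for smooth varieties. On normal varieties, Boucksom--Cacciola--Lopez \cite{BCL} show that the restricted volume of $D$ itself vanishes, and point out that the statement about limits is much stronger.

Let $X$ be a normal complex projective variety of dimension $n$, and let $x\in X$ be any point. An \emph{infinitesimal flag over $x$} is an admissible flag $\yb$ on a resolution $\pi\colon X'\to X$ with $\pi(Y_1)=\{x\}$. We write $\body{D}$ for the Newton--Okounkov body of $\pi^*D$. The valuation vectors of the elements of $\cO_{X,x}$ span a closed convex cone $C\subseteq\RR^n$, and we put
\[
C_t=\{\gamma\in C\mid \gamma_1\le t\}.
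\]
This convex body depends only on the germ $(X,x)$ and the flag. For the flags of \cite{KL} it is the inverted standard simplex of size $t$.

\begin{theoremA}(Theorem~\ref{thm:main})
Let $(X,B)$ be a normal projective pair whose non-log canonical locus has dimension at most two at $x$. For a big $\RR$-divisor $D$ the following are equivalent.
\begin{enumerate}
\item $x\notin\Bp(D)$.
\item For every infinitesimal flag over $x$ there is $t>0$ with $C_t\subseteq\body{D}$.
\item For some infinitesimal flag over $x$ there is $t>0$ with $C_t\subseteq\body{D}$.
\end{enumerate}
\end{theoremA}

The singularities along the non-log canonical locus are arbitrary. Thus the theorem covers, in every dimension, all log canonical points and all normal varieties whose singular locus has dimension at most two. In particular it covers all normal fourfolds.

Theorems A, B and C of \cite{KL} extend with no hypothesis beyond normality.

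\begin{theoremB}(Corollary~\ref{cor:global})
Let $D$ be a big $\RR$-divisor on a normal projective variety, and choose an infinitesimal flag over each point. Then $D$ is nef if and only if each of the resulting bodies contains the origin, and $D$ is ample if and only if each of them contains $C_t$ for some $t>0$.
\end{theoremB}

The divisor $Y_1$ defines a notion of jets at $x$, and hence a moving Seshadri constant $\ses{D}{\ord_{Y_1}}$; see Section~3.

\begin{theoremC}(Theorem~\ref{thm:seshadri})
Let $D$ be a big $\RR$-divisor on a normal projective variety and $x\notin\Bp(D)$. For every infinitesimal flag over $x$,
\[
\ses{D}{\ord_{Y_1}}=\max\{t\mid C_t\subseteq\body{D}\}.
\]
If $\mu$ is the normalized blow-up of $x$, with exceptional Cartier divisor $E$, then
\[
\ses{D}{x}=\max\{t\ge0\mid \vol(D)-\vol(\mu^*D-tE)=\mult_x(X)\,t^n\}.
\]
\end{theoremC}

For the second formula compare \cite{PS} at smooth points and \cite{Liu} for ample divisors. Theorems A and C together extend \cite[Theorem 6.2]{ELMNP2} to singular points; continuity away from $\Bp$ is treated in \cite[Chapter 7]{Mur}.

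\begin{corollaryD}(Corollary~\ref{cor:continuity})
For $x$ as in Theorem A, the function $\ses{\cdot}{x}$, extended by zero, is continuous on $N^1(X)_\RR$.
\end{corollaryD}

An essential input is the envelope property of normal varieties, conjectured by Boucksom--Jonsson \cite{BJ} and proved by Wu \cite{Wu} and Fang--Han--Xia \cite{FHX}. It replaces asymptotic multiplier ideals, and the nefness criterion is an immediate consequence of it. Most of the work goes into Theorem~\ref{thm:limit}, which concerns a component $Z$ of $\Bp(D)$ and allows arbitrary singularities at the generic point of $Z$. Its proof glues a section given near $Z$ to the zero section away from $Z$. The idea is an algebraic relative of the gluing of currents by Collins--Tosatti \cite{CT}, carried out in the manner of the Koll\'ar--Shokurov connectedness theorem. We do not know whether the hypothesis in Theorem A can be dropped altogether.

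Section 1 collects the results we use, and Section 2 introduces the cone $C$. Theorems B and C are proved in Section 3, and Theorem A in Section 4. Section 5 describes the case that remains open.

\section{Notation and preliminaries}

\subsection{Notation}
Throughout, $X$ is a normal complex projective variety of dimension $n\ge2$, and $x$ is a closed point with local ring $(\cO,\m)$. A \emph{pair} $(X,B)$ is given by an effective $\QQ$-Weil divisor $B$ with $K_X+B$ $\QQ$-Cartier. We write $A_{X,B}$ for its log discrepancy function and $\Nlc(X,B)$ for the closed set where it is not log canonical. Every $X$ carries a pair with $\Nlc(X,B)\subseteq\operatorname{Sing}X$: take $B\in|H-K_X|$ general, with $H$ sufficiently ample. All other $\QQ$- and $\RR$-divisors are $\QQ$- and $\RR$-Cartier. We write $D'\succ D$ if $D'-D$ is ample, and $D'\ge D$ if it is effective.

Unless stated otherwise, a \emph{valuation} is one of the form $v=\lambda\ord_E$, with $\lambda\in\QQ_{\ge0}$ and $E$ a prime divisor on a birational model. For a rational differential form $\alpha$ of top degree we put $A_v(\alpha)=\lambda(\ord_E\alpha+1)$.

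A \emph{system} $\Lambda=\frac1N|V|$ in a $\QQ$-divisor $D$ is given by a nonzero subspace $V\subseteq H^0(X,ND)\subseteq\CC(X)$, with $ND$ Cartier. Set
\[
\phi_\Lambda(v)=\tfrac1N\min_{s\in V}v(s),\qquad v(\Lambda)=v(D)+\phi_\Lambda(v)\ge0 .
\]
Then $v(\Lambda)>0$ if and only if the centre of $v$ lies in the base locus. On a model resolving $\Lambda$, the moving part is the semiample $\QQ$-divisor $P_\Lambda$ with $v(P_\Lambda)=-\phi_\Lambda(v)$ for all $v$.

\subsection{Asymptotic base loci}
With $D'$ ranging over $\QQ$-divisors and $\Bst$ denoting the stable base locus,
\[
\Bm(D)=\bigcup_{D'\succ D}\Bst(D'),\qquad \Bp(D)=\bigcap_{D'\prec D}\Bst(D').
\]
One has $\Bp(D)=\Bst(D')$ for $D'\prec D$ close to $D$. This set has no isolated points, and the classes with $x\notin\Bp(D)$ form an open convex cone \cite{ELMNP1,ELMNP2}.

Let $Z$ be a subvariety of dimension $d\ge1$. If $D'$ is a $\QQ$-divisor with $Z\not\subseteq\Bst(D')$, let $\|D'^d\cdot Z\|$ be the supremum of the numbers $(P_{\Lambda|Z})^d$, over the systems $\Lambda$ in $D'$ not vanishing on $Z$. It is approached by the complete systems with $N$ sufficiently divisible, and it does not decrease when an ample divisor is added. For $Z\not\subseteq\Bm(D)$ put
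\[
h_Z(D)=\inf_{D'\succ D}\|D'^d\cdot Z\| .
\]

\subsection{Newton--Okounkov bodies}
We refer to \cite{LM,KK,Bou} for the construction. On a smooth projective variety the bodies vary continuously on the big cone, and they grow when a nef class is added \cite[Section 1.3]{KL}. Hence, for $\pi\colon X'\to X$ a resolution and $D$ big,
\begin{equation}\label{eq:nested}
\Delta_{\yb}(\pi^*D)=\bigcap_{D'\succ D}\Delta_{\yb}(\pi^*D'),
\end{equation}
the intersection being taken over $\QQ$-divisors on $X$.

\subsection{Envelopes and injectivity}
We use the envelope property in the following form.

\begin{theorem}[\cite{FHX}, building on \cite{Wu,BJ}]\label{thm:env}
Let $D$ be a $\QQ$-divisor on $X$, let $\mathcal S$ be a nonempty set of effective $\QQ$-divisors $\QQ$-linearly equivalent to $D$, and put $\beta(u)=\inf_{G\in\mathcal S}u(G)$. Given a $\QQ$-divisor $D'\succ D$, valuations $v_1,\dots,v_l$ and $\eta>0$, there is a system $\Lambda$ in $D'$ with
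\[
u(\Lambda)\le\beta(u)\ \text{ for all valuations }u,\qquad v_i(\Lambda)\ge\beta(v_i)-\eta\ \text{ for all }i.
\]
\end{theorem}

Indeed, by the main theorem of \cite{FHX} and the facts recalled in \cite[Section 2.2]{FHX}, the function $-\beta$ extends to a homogeneous $c_1(D)$-psh function, and such a function is a decreasing limit of homogeneous Fubini--Study functions. This means that there are systems $\Lambda_j$ in $\QQ$-divisors $D_j$, with $D_j\to D$ numerically, such that $u(\Lambda_j)$ increases to $\beta(u)$ for every $u$. It remains to add a free system in $D'-D_j$ for $j\gg0$.

\begin{theorem}[{\cite[Theorem 6.1]{Fuj}}]\label{thm:inj}
Let $Y$ be a smooth projective variety and $B_Y$ a $\QQ$-divisor with simple normal crossing support and coefficients in $[0,1]$. Let $L$ and $G\ge0$ be Cartier divisors. Assume that $L-K_Y-B_Y$ is semiample, and that a positive multiple of it is $\QQ$-linearly equivalent to a divisor $G'\ge G$ whose support contains no log canonical centre of $(Y,B_Y)$. Then $H^1(Y,L)\to H^1(Y,L+G)$ is injective.
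\end{theorem}

\section{Infinitesimal Newton--Okounkov bodies and the local cone}

Let $\yb$ be an infinitesimal flag over $x$, with valuation $\nu=(\nu_1,\dots,\nu_n)$ on $\CC(X)$, so that $\nu_1=\ord_{Y_1}$. Flags on arbitrary models were considered by Ro\'e \cite{Roe}, and cones attached to local rings appear in \cite{KK2}.

\begin{definition}
The \emph{local cone} $C$ is the closed convex cone spanned by $\nu(\cO\setminus0)$, and $C_t=C\cap\{\nu_1\le t\}$. For $D$ big put
\[
\xi_{\yb}(D)=\sup\{t\ge0\mid C_t\subseteq\body{D}\},
\]
with $\xi_{\yb}(D)=0$ if there is no such $t$.
\end{definition}

By \eqref{eq:nested}, $\xi_{\yb}(D)$ is the infimum of $\xi_{\yb}(D')$ over the $\QQ$-divisors $D'\succ D$.

\begin{example}
Let $x$ be the vertex of the normal cone over a smooth polarized variety $(V,L)$, and let $Y_1=V$. Then $C$ is the cone over the Newton--Okounkov body of $L$. For $(\mathbb P^{n-1},\cO(1))$ and a linear flag, $C_t$ is the inverted standard simplex of size $t$.
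\end{example}

\begin{lemma}\label{lem:cone}
Let $t>0$.
\begin{enumerate}
\item $C_t$ is a convex body, and $\body{D}\subseteq C$ for every big $D$.
\item Let $D$ be a big $\QQ$-divisor and $\fa_j=\{f\in\cO\mid\nu_1(f)\ge j\}$. For $m\to\infty$ with $mD$ Cartier,
\[
\dim\coker\big(H^0(X,mD)\to\cO/\fa_{tm}\big)=\vol\big(C_t\setminus\body{D}\big)\,m^n+o(m^n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $H$ be very ample and let $f\in\cO$ have $\nu_1(f)=j$. Some section of $jH$ agrees with $f$ modulo $\m^{j+1}$, and so has the same valuation vector. Thus $\nu(f)\in j\,\body{H}$, and $C_1\subseteq\body{H}$ is compact. It has interior points because $\nu(\cO\setminus0)$ generates $\mathbb Z^n$. Sections of a line bundle are represented near $x$ by elements of $\cO$, which together with \eqref{eq:nested} gives $\body{D}\subseteq C$.

(2) The dimension of the target is the number of vectors in $\nu(\cO\setminus0)$ with $\nu_1<tm$. The rank of the map is the number of valuation vectors of sections of $mD$ with $\nu_1<tm$. By the asymptotic theory of semigroups \cite{KK,Bou}, these numbers are $\vol(C_t)m^n+o(m^n)$ and $\vol(C_t\cap\body{D})m^n+o(m^n)$.
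\end{proof}

In particular $\xi_{\yb}(D)$ depends on the flag only through $\ord_{Y_1}$.

\section{Restricted base loci and Seshadri constants}

\subsection{The restricted base locus}

\begin{theorem}\label{thm:bminus}
Let $D$ be a big $\RR$-divisor and $\yb$ an infinitesimal flag over $x$. Then $x\notin\Bm(D)$ if and only if $0\in\body{D}$.
\end{theorem}

\begin{proof}
If $x\notin\Bm(D)$, a multiple of each $\QQ$-divisor $D'\succ D$ has a section not vanishing at $x$, and \eqref{eq:nested} applies. Conversely, let $0\in\body{D}$ and take $\QQ$-divisors $D'\succ D''\succ D$. Apply Theorem~\ref{thm:env} to the set of all effective $G\sim_\QQ D''$. Since $0\in\body{D''}$ we have $\beta(\nu_1)=0$. We obtain a system $\Lambda$ in $D'$ with $\nu_1(\Lambda)=0$, so $x\notin\Bst(D')$.
\end{proof}

\subsection{Moving Seshadri constants and jet separation}
Let $\chi=\min(v_1,\dots,v_l)$, where the $v_i$ are valuations with centre $x$, and put $\fa_j=\{f\in\cO\mid\chi(f)\ge j\}$. By Izumi's theorem \cite{Rees} there is an integer $c_\chi$ with
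\begin{equation}\label{eq:izumi}
\m^{c_\chi j}\subseteq\fa_j\quad\text{and}\quad\fa_{c_\chi j}\subseteq\m^j\qquad(j\in\mathbb N).
\end{equation}
We need two cases. One is $\chi=\nu_1$. The other is $\chi=\ord_x$, the minimum of $\ord_{E_i}/\ord_{E_i}(\m)$ over the components $E_i$ of the exceptional divisor $E$ of the normalized blow-up $\mu$ of $x$. In that case $\fa_j$ is the integral closure of $\m^j$, which lies between $\m^j$ and $\m^{j-j_0}$ for a fixed $j_0$.

\begin{definition}
For $x\notin\Bp(D)$, let $\ses{D}{\chi}$ be the supremum of $\chi(\Lambda)=\min_iv_i(\Lambda)$ over all systems $\Lambda$ in $\QQ$-divisors $D''\prec D$ having $x$ as an isolated base point. Write $\ses{D}{x}=\ses{D}{\ord_x}$.
\end{definition}

This function is positive, homogeneous and superadditive, and it is finite by the next lemma. So it is concave and continuous on the open cone where it is defined. For a $\QQ$-divisor $D$ and $mD$ Cartier, consider the jet map
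\[
\rho_{m,t}\colon H^0(X,mD)\longrightarrow\cO/\fa_{tm}.
\]

\begin{lemma}\label{lem:jets}
Let $D''\prec D$ be $\QQ$-divisors, and let $\Lambda$ be a system in $D''$ having $x$ as an isolated base point. Then $x\notin\Bp(D)$, and $\rho_{m,\chi(\Lambda)}$ is onto for $m$ sufficiently divisible.
\end{lemma}

\begin{proof}
Write $\Lambda=\frac1N|V|$ with $ND$ Cartier, and let $\fb$ be the base ideal of $V$. On the blow-up of $\fb$, the pull-back of $ND$ minus the exceptional divisor is ample. Hence $H^1(X,\fb^j(jND))=0$ for $j\gg0$ \cite[Lemma 5.4.24]{Laz}. Now $\cO/\fb_x^j$ is a direct summand of $\cO_X/\fb^j$, and $\fb_x^j\subseteq\fa_{jN\chi(\Lambda)}$. This proves surjectivity, and in particular $x\notin\Bst(D)$. The same argument for $\frac12(D+D'')$ gives $x\notin\Bp(D)$.
\end{proof}

Conversely, separating almost all jets suffices to produce isolated base points.

\begin{proposition}\label{prop:almost}
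Let $D$ be a big $\QQ$-divisor and $t>0$, and suppose that $\dim\coker\rho_{m,t}=o(m^n)$. Then $x\notin\Bp(D')$ and $\ses{D'}{\chi}\ge t$ for every $\QQ$-divisor $D'\succ D$.
\end{proposition}

\begin{proof}
Fix $0<t'<t$. Let $\mathcal S$ be the set of effective $G\sim_\QQ D$ with $\chi(G)\ge t'$, and put $\beta(u)=\inf_{G\in\mathcal S}u(G)$. We claim that $\beta(u)=0$ whenever the centre of $u=\ord_F$ is a curve through $x$. In particular $\mathcal S\neq\varnothing$.

Suppose that $\beta(u)\ge b>0$, and put $\fb_j=\{f\in\cO\mid u(f)\ge j\}$. A section of $m'D$ lying in $\fa_{t'm'}$ lies in $\fb_{bm'}$. So, for $m'\ge m$, the hypothesis gives
\[
\dim\,(\fa_{t'm'}+\fb_{bm})/(\fa_{tm'}+\fb_{bm})=o(m'^n).
\]
Fix $L\ge\max(1,t')$. For large $m$, the interval $[t'm,Lm]$ is covered by boundedly many intervals $[t'm',tm']$ with $m\le m'\le Lm/t'$. Therefore
\begin{equation}\label{eq:upper}
\dim\cO/(\fa_{Lm}+\fb_{bm})\le\dim\cO/\fa_{t'm}+o(m^n)\le c'm^n+o(m^n),
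\end{equation}
with $c'$ independent of $L$.

To bound the same dimension from below, realize $F$ as a smooth divisor on a resolution. Take a point of $F$ over $x$ and local coordinates $y_1,\dots,y_n$ there with $F=\{y_1=0\}$. Let $\nu'(f)$ be the exponent of the lexicographically smallest monomial of $f$. Choose $f_1,\dots,f_n\in\m$ with linearly independent vectors $\nu'(f_i)$, and with $f_n$ not vanishing on the curve, so that $\nu'_1(f_n)=0$. By \eqref{eq:izumi}, $\fa_{Lm}+\fb_{bm}$ maps into the monomial ideal
\[
(y_1,\dots,y_n)^{\lfloor Lm/c_\chi\rfloor}+(y_1^{\lceil bm\rceil}).
\]
For a small $c''>0$ independent of $L$, the products $f_1^{\alpha_1}\cdots f_n^{\alpha_n}$ with $\alpha_1,\dots,\alpha_{n-1}\le c''m$ and $\alpha_n\le c''Lm$ have distinct smallest monomials, none of them in this ideal. So the dimension is at least $L(c''m)^n$. For large $L$ this contradicts \eqref{eq:upper}, proving the claim.

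Theorem~\ref{thm:env} now gives a system $\Lambda$ in $\frac12(D+D')$ with $\chi(\Lambda)\ge t'-\eta>0$ and with no base curve through $x$. Thus $x$ is an isolated base point. We conclude by Lemma~\ref{lem:jets}, letting $\eta\to0$ and $t'\to t$.
\end{proof}

\begin{theorem}\label{thm:seshadri}
Let $D$ be a big $\RR$-divisor, $x\notin\Bp(D)$ and $t>0$. Then
\begin{enumerate}
\item $C_t\subseteq\body{D}$ if and only if $t\le\ses{D}{\nu_1}$;
\item $\vol(D)-\vol(\mu^*D-tE)=\mult_x(X)\,t^n$ if and only if $t\le\ses{D}{x}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For rational $D$ the limit $\delta(D,t)=\lim m^{-n}\dim\coker\rho_{m,t}$ exists in both cases. It equals, respectively,
\[
\vol\big(C_t\setminus\body{D}\big)\qquad\text{and}\qquad\tfrac1{n!}\big(\mult_x(X)t^n-\vol(D)+\vol(\mu^*D-tE)\big).
\]
These expressions extend continuously to real big classes. We must show that $\delta(D,t)=0$ if and only if $t\le\ses{D}{\chi}$. For rational $D$ this follows from Lemma~\ref{lem:jets}, Proposition~\ref{prop:almost}, and the continuity of $\delta$ and $\epsilon$.

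Adding an ample class does not increase $\delta$: for rational classes, multiply by a section not vanishing at $x$. So for real $D$ we have $\delta(D,t)=0$ if and only if $\delta(D',t)=0$ for all rational $D'\succ D$. The real case follows by continuity of $\epsilon$.
\end{proof}

The proof shows that, for rational $D$, the number $\ses{D}{\chi}$ is the asymptotic order of jet separation with respect to the ideals $\fa_j$. In particular $\ses{D}{x}$ is the usual moving Seshadri constant; see \cite[Proposition 6.6]{ELMNP2} and \cite[Section 7.2]{Mur}. If $E$ is irreducible and $Y_1$ is its strict transform, then (1) reads $\xi_{\yb}(D)=\nu_1(\m)\,\ses{D}{x}$.

\begin{corollary}\label{cor:positive}
If $\xi_{\yb}(D)>0$, then $x\notin\Bm(D)$, and $h_Z(D)>0$ for every positive-dimensional subvariety $Z$ through $x$. If moreover $D$ is nef, then $x\notin\Bp(D)$.
\end{corollary}

\begin{proof}
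Theorem~\ref{thm:bminus} gives $x\notin\Bm(D)$, so $x\notin\Bp(D')$ for every $\QQ$-divisor $D'\succ D$. Fix a rational $0<t<\xi_{\yb}(D)/c_{\nu_1}$. By Theorem~\ref{thm:seshadri}, Lemma~\ref{lem:jets} and \eqref{eq:izumi}, $mD'$ separates $tm$-jets at $x$ for $m$ sufficiently divisible. The restriction of $H^0(X,mD')$ to $Z$ then defines a generically finite map and has dimension at least $\binom{tm+d}{d}$, where $d=\dim Z$. The degree of a nondegenerate projective variety exceeds its codimension, so $\|D'^d\cdot Z\|\ge t^d/d!$.

If $D$ is nef, it follows that $(D^d\cdot Z)>0$ for all such $Z$. By \cite[Theorem 1.4]{Bir}, the augmented base locus of a nef $\RR$-divisor is the union of the subvarieties on which it has degree zero. Hence $x\notin\Bp(D)$.
\end{proof}

\begin{corollary}\label{cor:global}
Let $D$ be a big $\RR$-divisor, and choose an infinitesimal flag over each point of $X$. Then $D$ is nef if and only if $0\in\body{D}$ for all these flags, and $D$ is ample if and only if $\xi_{\yb}(D)>0$ for all of them.
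\end{corollary}

\begin{proof}
Nefness means $\Bm(D)=\varnothing$, and ampleness means $\Bp(D)=\varnothing$. Apply Theorems~\ref{thm:bminus} and~\ref{thm:seshadri} and Corollary~\ref{cor:positive}.
\end{proof}

\section{Augmented base loci at singular points}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $(X,B)$ be a pair with $\dim_x\Nlc(X,B)\le2$, let $D$ be a big $\RR$-divisor, and let $\yb$ be an infinitesimal flag over $x$. Then $x\notin\Bp(D)$ if and only if $\xi_{\yb}(D)>0$.
\end{theorem}

We deduce it from the following statement.

\begin{theorem}\label{thm:limit}
Let $(X,B)$ be a pair, $D$ a big $\RR$-divisor, and $Z\not\subseteq\Bm(D)$ an irreducible component of $\Bp(D)$. Assume that
\begin{enumerate}
\item[(a)] $Z$ is a curve, or
\item[(b)] no irreducible component of $\Nlc(X,B)$ contains $Z$ strictly.
\end{enumerate}
Then $h_Z(D)=0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
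If $x\notin\Bp(D)$, then $\xi_{\yb}(D)>0$ by Theorem~\ref{thm:seshadri}. Conversely, suppose that $\xi_{\yb}(D)>0$ and that a component $Z$ of $\Bp(D)$ passes through $x$. Either $Z$ is a curve, or $\dim Z\ge2$ and (b) holds. So Theorem~\ref{thm:limit} contradicts Corollary~\ref{cor:positive}.
\end{proof}

\begin{corollary}\label{cor:continuity}
If $\dim_x\Nlc(X,B)\le2$, then $\xi_{\yb}$ and $\ses{\cdot}{x}$, extended by zero, are continuous on $N^1(X)_\RR$.
\end{corollary}

\begin{proof}
Both are continuous where $x\notin\Bp(D)$, and $\ses{\cdot}{x}\le\xi_{\yb}$ because $\ord_x\le\nu_1$ on $\cO$. So it suffices to show that $\xi_{\yb}$ tends to zero at each $D$ with $x\in\Bp(D)$. For $D$ big this follows from monotonicity and $\inf_{D'\succ D}\xi_{\yb}(D')=\xi_{\yb}(D)=0$. Otherwise it follows from $n!\vol(C_1)\,\xi_{\yb}^n\le\vol$ and the continuity of the volume.
\end{proof}

For the rest of the section we suppose that $h=h_Z(D)>0$ and seek a contradiction. Put $d=\dim Z$, let $I_Z$ be the ideal sheaf of $Z$, and fix a prime divisor $E_0$ over $X$ with centre $Z$.

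\begin{proof}[Proof of Theorem~\ref{thm:limit} in case (a)]
Choose a system $\Lambda_0$ in a $\QQ$-divisor $D_0\prec D$, with base locus $\Bp(D)$. Choose an effective Cartier divisor $W$ containing the other components of $\Bp(D)$ but not $Z$. After replacing $W$ by a multiple, $v(\Lambda_0)\le v(W)$ for every $v$ whose centre is not contained in $Z$. Fix a rational $\gamma>0$ with $\gamma\,(W-D_0)\cdot Z\le h/2$.

Let $D'\succ D$ be rational. Take a system $\Lambda$ in $D'$, not vanishing on $Z$, with $P_\Lambda$ big and $\deg P_{\Lambda|Z}\ge h/2$. On a sufficiently high resolution $\pi\colon Y\to X$ we can write
\[
\pi^*D_0-P_{\Lambda_0}-\pi^*W=G^+-G^-
\]
with $G^\pm$ effective and disjoint. The divisor $G^+$ lies over $Z$. Consider
\[
P'=P_\Lambda+\gamma(P_{\Lambda_0}+G^+)=P_\Lambda+\gamma\big(\pi^*(D_0-W)+G^-\big).
\]
The first expression shows that $P'$ is big and nonnegative on curves not in $G^+$. The second shows that it is nonnegative on curves in $G^+$, since these miss $G^-$ and map to a point or onto $Z$. So $P'$ is nef and big.

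The divisor $\pi^*(D'+\gamma D_0)-P'$ is effective, with coefficient zero along $E_0$. Hence there are effective divisors $G\sim_\QQ D'+\gamma D_0$ with $\ord_{E_0}(G)$ arbitrarily small. By Theorem~\ref{thm:env}, $Z\not\subseteq\Bst(D'')$ for all rational $D''\succ D'+\gamma D_0$. As $\gamma$ does not depend on $D'$, we can arrange that $D''\prec(1+\gamma)D$. This contradicts $Z\subseteq\Bp(D)$.
\end{proof}

\subsection{Valuations close to $Z$}
From now on assume (b). Choose finitely many Cartier divisors that span $N^1(X)_\RR$ and whose supports do not contain $Z$. We may assume that $D$ is a real combination of them. Fix a log resolution $\pi_0\colon Y_0\to X$ of $(X,B)$ and $I_Z$. Let $\Sigma$ be the reduced simple normal crossing divisor formed by the exceptional locus and the preimages of $B$ and $Z$.

We choose an effective very ample divisor $W$ not containing $Z$. Write $X\setminus W=\operatorname{Spec}R$, and let $I\subseteq R$ be the ideal of $Z$. We require the following.
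\begin{enumerate}
\item[(W1)] The support of $W$ contains the chosen Cartier divisors, and $\Bp(D)\cup\Nlc(X,B)\subseteq Z\cup W$.
\item[(W2)] There are $z_1,\dots,z_d,\zeta\in R$ and $q\in\CC[z]$, invertible in $R$, such that $R/I=\CC[z,1/q][\zeta]$. The minimal polynomial $p$ of $\zeta|_Z$ over $\CC(z)$ has coefficients in $\CC[z,1/q]$, and $p'(\zeta)$ is a unit of $R/I$.
\item[(W3)] Outside $\pi_0^{-1}(W)$, the map $z=(z_1,\dots,z_d)$ is smooth on $Y_0$ and on every stratum of $\Sigma$.
\end{enumerate}
Condition (W1) can be met because of (b). For the others, choose $z$ and $\zeta$ generating $\CC(Z)$ and invert a suitable polynomial in $z$, using generic smoothness. By (W2), $Z\setminus W$ is smooth, and $dz=dz_1\wedge\dots\wedge dz_d$ generates its canonical bundle.

Let $\cV$ be the real span of $W$ and the chosen Cartier divisors, with a fixed norm. Replacing $W$ by a multiple, we assume that all elements of $\cV$ near $D$ are $\le W$.

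For a valuation $v$ of $\CC(X)$ we abbreviate
\[
r=v(I_Z),\qquad w=v(W).
\]
We say that $v$ is \emph{close to $Z$} if $r>0$ and $r\ge K_0w$, where $K_0\ge1$ is the constant of the next lemma.

Systems in divisors of $\cV$ are given by subspaces of $R$. If such a system $\Lambda$ does not vanish on $Z$, we evaluate $\phi_\Lambda$ on valuations of $\CC(Z)$ by restriction. For two such systems, the inequality $\phi_\Lambda\ge\phi_{\Lambda_1}$ on the valuations of $\CC(X)$ means that $P_\Lambda\le P_{\Lambda_1}$ on a common model. It then holds for all real valuations of $\CC(X)$ that are trivial on $\CC$. Restricting to a subvariety of the model that is generically finite over $Z$, we also get $P_{\Lambda|Z}\le P_{\Lambda_1|Z}$.

\begin{lemma}\label{lem:taylor}
There are positive integers $K_0$ and $c$ such that to each valuation $v$ close to $Z$ one can attach a valuation $\vb$ of $\CC(Z)$ and a number $e\ge0$ with the following properties.
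\begin{enumerate}
\item $\vb(W|_Z)=w$.
\item For every $a\in R/I$ and $l>0$ there is a lift $\tilde a\in R$, independent of $v$, with $\min\{v(\tilde a),lr\}=\min\{\vb(a),lr\}$.
\item $A_{X,B}(v)\ge A_{\vb}(dz)+e-cr$.
\item Let $\Lambda_1$ be a system in a divisor of $\cV$, not vanishing on $Z$. There is an integer $K_1\ge K_0$, depending only on $\Lambda_1$, with the following property. If $\Lambda$ is another such system, $\phi_\Lambda\ge\phi_{\Lambda_1}$, and $r\ge K_1\max\{w,\phi_{\Lambda_1}(\vb)\}$, then
\[
\phi_\Lambda(v)\le\phi_\Lambda(\vb)+\frac{c\,e}{r}\big(\phi_\Lambda(\vb)-\phi_{\Lambda_1}(\vb)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $c$ denotes constants depending only on the data fixed above, and $c_f$ denotes constants depending also on $f$.

\emph{Coordinates.} Cover $Y_0$ by finitely many affine open sets $U$ with \'etale coordinates $y_1,\dots,y_n$, each of which is a unit or an equation of a component of $\Sigma$, so that $\Sigma\cap U=\{y_1\cdots y_n=0\}$. Take $U$ containing the centre of $v$, and put $U^\circ=U\setminus\pi_0^{-1}(W)$. A regular function $f$ on $U^\circ$ satisfies $v(f)\ge-c_fw$. For a set $J$ of $n-d$ indices write
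\[
\Omega_J=dz\wedge\bigwedge_{j\in J}\dlog y_j=g_J\,\dlog y_1\wedge\dots\wedge\dlog y_n .
\]
The $g_J$ are regular on $U^\circ$, and by (W3) they generate the unit ideal. So we can fix $J$ with $v(g_J)\le cw$. Put $R'=\cO(U^\circ)[1/g_J]$. Then $v(f)\ge-c_fw$ for $f\in R'$. The $y_i$ with $i\notin J$ are units of $R'$, and $(z,(y_j)_{j\in J})$ are \'etale coordinates on $\operatorname{Spec}R'$.

The ideal $I_Z\cO_U$ is generated by a monomial. So for some $y=y_i$ we have $I\subseteq yR'$ and $r/c\le\tau\le r$, where $\tau=v(y)$. For $K_0$ large this forces $i\in J$. Let $\partial=\partial/\partial y$ in the coordinates $(z,(y_j)_{j\in J})$. This derivation of $R'$ raises the degree in a fixed set of generators by a bounded amount. Hence, for $K_0$ large,
\begin{equation}\label{eq:growth}
v(\partial^jf)\ge-c_fw-jcw\ge-c_fw-j\tau/4\qquad(f\in R',\ j\ge0).
\end{equation}
There are finitely many choices of $U$, $J$ and $i$, so the constants do not depend on $v$.

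\emph{The valuation $\vb$.} By \eqref{eq:growth}, the Taylor series
\[
T(f)=\sum_{j\ge0}\frac{(-y)^j}{j!}\,\partial^jf
\]
converges in the completion of $\CC(X)$ at $v$, and
\begin{equation}\label{eq:near}
v(f-Tf)\ge\tfrac34\tau-c_fw .
\end{equation}
The map $T$ is a ring homomorphism that fixes the $z_i$ and kills $y$. It therefore factors through $R/I$ on $R$. It is injective on $R/I$, because this domain is algebraic over $\CC[z]$. Put $\vb=v\circ T$. Then $\vb=v$ on $\CC(z)$. A divisorial valuation restricts to a divisorial or trivial one on a subfield, and these properties pass to finite extensions. So $\vb$ is a valuation in our sense.

(1) Let $1=f_0,f_1,\dots\in R$ be a basis of $H^0(X,W)$. Then $w=-\min v(f_i)$ and $\vb(W|_Z)=-\min v(Tf_i)$. These agree by \eqref{eq:near} if $K_0$ is large.

(2) Choose $\theta\in R$ with $\theta p'(\zeta)\equiv1$ modulo $I$. Define $\zeta_0=\zeta$ and $\zeta_{j+1}=\zeta_j-\theta p(\zeta_j)$; all these are congruent to $\zeta$ modulo $I$. The element $T\zeta$ is a root of $p$. So the errors $\delta_j=\zeta_j-T\zeta$ satisfy
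\[
\delta_{j+1}=\delta_j\Big(1-\theta p'(T\zeta)-\theta\sum_{i\ge2}\frac{p^{(i)}(T\zeta)}{i!}\,\delta_j^{\,i-1}\Big).
\]
For $K_0$ large, \eqref{eq:near} shows that $v(\delta_0)\ge\tau/2$, and that the bracket has valuation at least $\tau/4$ whenever $v(\delta_j)\ge\tau/2$. Thus $v(\delta_j)\ge(j+2)\tau/4$. Write $a=F(\zeta)$ for a polynomial $F$ over $\CC[z,1/q]$, and put $\tilde a=F(\zeta_j)$. Then $v(\tilde a-Ta)\ge j\tau/4-c_Fw$. This is at least $lr$ for some $j$ independent of $v$.

(3) We first show that, for all $f_1,\dots,f_{n-d}\in\CC(X)^*$,
\begin{equation}\label{eq:forms}
A_v(dz\wedge\dlog f_1\wedge\dots\wedge\dlog f_{n-d})\ge A_{\vb}(dz).
\end{equation}
Choose a transcendence basis $t_1,\dots,t_d$ of $\CC(z)$ with $A_{\vb}(\bigwedge\dlog t_i)=0$. If $\vb$ is nontrivial, take $\vb(t_1)\ne0$ and $t_2,\dots,t_d$ units with algebraically independent residues. Then $dz=f\bigwedge\dlog t_i$ with $f\in\CC(z)$ and $v(f)=A_{\vb}(dz)$. A wedge product of logarithmic differentials has at most a simple pole along any divisor, and \eqref{eq:forms} follows.

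Put $e=A_v(\Omega_J)-A_{\vb}(dz)\ge0$. Write $K_{Y_0}+B_0=\pi_0^*(K_X+B)$. By (W1), the components of $B_0$ with coefficient greater than one lie over $Z\cup W$. Hence
\[
A_{X,B}(v)=A_v(\Omega_J)-v(g_J)+v(\Sigma-B_0)\ge A_{\vb}(dz)+e-cr .
\]

(4) Replacing $\dlog y$ by $\dlog f$ multiplies $\Omega_J$ by $y\partial f/f$. So \eqref{eq:forms} gives $v(f)\le v(\partial f)+\tau+e$, and by iteration
\begin{equation}\label{eq:derive}
v(f)\le v(\partial^jf)+j\tau+je .
\end{equation}
Define $v'(f)=\min_j\big(v(\partial^jf)+j\tau/2\big)$ for $f\in R'$. This is the Gauss valuation of the Taylor expansion of $f$ on a disc where it converges, so it is a real valuation of $\CC(X)$. By \eqref{eq:growth} and \eqref{eq:near},
\[
v'(f)\ge\min\{\vb(f),\ \tau/4-c_fw\}\qquad(f\in R).
\]
Apply this to a basis of the space defining $\Lambda_1$. For $K_1$ large, the hypothesis on $r$ gives $\phi_{\Lambda_1}(v')\ge\phi_{\Lambda_1}(\vb)$.

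Write $\Lambda=\frac1N|V|$ and take $s\in V$ with $\vb(s)=N\phi_\Lambda(\vb)$. Some term of the series $T(s)$ has valuation at most $\vb(s)$. That is, $v(\partial^js)+j\tau\le\vb(s)$ for some $j$. By \eqref{eq:derive}, $v(s)\le\vb(s)+je$. On the other hand,
\[
N\phi_{\Lambda_1}(\vb)\le N\phi_{\Lambda_1}(v')\le N\phi_\Lambda(v')\le v'(s)\le\vb(s)-j\tau/2 .
\]
So $j\le2N\big(\phi_\Lambda(\vb)-\phi_{\Lambda_1}(\vb)\big)/\tau$, which proves (4).
\end{proof}

We also need two facts about divisors on $Z$. The first is a weak form of the Diskant inequality of \cite{BFJ}.

\begin{lemma}\label{lem:onZ}
Let $Z'$ be a smooth projective variety of dimension $d$. Let $P\le P_1\le H$ be big semiample $\QQ$-divisors on $Z'$, with $H$ integral and effective.
\begin{enumerate}
\item If $\varepsilon\in(0,1)$ is rational and $P_1^d-P^d<\varepsilon^dP_1^d$, then $\varepsilon H-(P_1-P)$ is big.
\item If $Q$ is a $\QQ$-divisor and $Q-(d+1)H$ is big, there is a rational $d$-form $\alpha\neq0$ with $A_u(\alpha)+u(Q)>0$ for all nontrivial valuations $u$.
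\end{enumerate}
\end{lemma}

\begin{proof}
(1) After scaling, $P$ and $P_1$ are integral and free. Let $G\in|P_1|$ be general. Then
\[
h^0(NP-jP_1)-h^0(NP-(j+1)P_1)\le h^0\big(G,(N-j)P_1\big).
\]
Summing over $j<(1-\varepsilon)N$ gives $\vol(P-(1-\varepsilon)P_1)\ge P^d-(1-\varepsilon^d)P_1^d>0$. Now add $\varepsilon(H-P_1)$.

(2) Choose $Q'\le Q$ with $Q'\sim_\QQ(d+1)H$, and pass to a model on which $Q'$ has simple normal crossing support. By Kawamata--Viehweg vanishing, the numbers $h^0(K_{Z'}+\lceil Q'\rceil-jH)$ for $0\le j\le d$ are values of a polynomial of degree $d$. One of them is nonzero, so there is $\alpha\neq0$ with $\dv(\alpha)+\lceil Q'\rceil\ge0$. The pair $(Z',\lceil Q'\rceil-Q')$ is klt, whence $A_u(\alpha)+u(Q')>0$.
\end{proof}

\subsection{Construction of a section}

\begin{proof}[Proof of Theorem~\ref{thm:limit} in case (b)]
We construct a Cartier divisor $M$, with $M\prec(m+k)D$ for some $m,k>0$, and a section of $M$ that does not vanish on $Z$. This contradicts $Z\subseteq\Bp(D)$.

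\emph{Step 1: constants.} Fix a $\QQ$-divisor $D_0\prec D$ in $\cV$ and a system $\Lambda_0$ in $D_0$ with base locus $\Bp(D)$. Note that $\ord_{E_0}(\Lambda_0)>0$. There is a bounded set $\mathcal K\subseteq\cV$ such that every $G\in\cV$ admits a Cartier divisor $M\in G+\mathcal K$ with $M-G-K_X-B$ ample. Fix $k\in\mathbb N$ so large that
\begin{equation}\label{eq:k}
k\ord_{E_0}(\Lambda_0)\ge A_{X,B}(\ord_{E_0}),
\end{equation}
and that $k(D-D_0)\succ G$ for every $G$ within distance one of $\mathcal K$. The base locus of $\Lambda_0$ lies in $Z\cup W$. So there is a positive integer $c_1$ with
\begin{equation}\label{eq:c1}
k\phi_{\Lambda_0}(v)-v(G)\le c_1r\qquad\text{for $G\in\mathcal K$ and $v$ close to $Z$.}
\end{equation}
With $c$ as in Lemma~\ref{lem:taylor}, put $c_2=c+c_1+1$ and $\sigma=h/\big(3d\,(W^d\cdot Z)\big)$. Fix a rational $\varepsilon\in(0,1)$ with $c\,c_2\,\varepsilon\le\sigma/2$.

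\emph{Step 2: two systems.} Take a small rational $\eta>0$ and a $\QQ$-divisor $D_1\in\cV$ very close to $D+2\eta W$. We can arrange that $\|D_1^d\cdot Z\|<h+\varepsilon^dh/2$, and that $D_1-\eta W\ge G$ for all $G\in\cV$ near $D$. Apply Theorem~\ref{thm:env} to all effective divisors $\QQ$-linearly equivalent to $D_1-\eta W$. We get a system $\Lambda_1$ in $D_1$, not vanishing on $Z$, such that $\phi_\Lambda\ge\phi_{\Lambda_1}$ for every system $\Lambda$ in every $\QQ$-divisor of $\cV$ near $D$.

Let $K_1$ be given by Lemma~\ref{lem:taylor}(4) for $\Lambda_1$, and fix an integer $m$ with
\[
m\sigma/2\ge2c_2K_1+d+1 .
\]
Choose a $\QQ$-divisor $D_2\succ D$ in $\cV$, near $D$ and at distance at most $1/m$ from it. Let $\Lambda=\frac1N|ND_2|$ with $N$ sufficiently divisible. Its base locus lies in $Z\cup W$. Choose $M$ as in Step 1 for $G=mD_2+kD_0$. Then $M\prec(m+k)D$.

On a suitable resolution $Z'$ of $Z$, put $P=P_{\Lambda|Z}$ and $P_1=P_{\Lambda_1|Z}$, and let $H$ be the pull-back of $W$. Then $P\le P_1\le H$. This holds for all sufficiently divisible $N$, so $P_1^d\ge h$. We take $N$ such that $P^d>h-\varepsilon^dh/2$. Then $P^d>h/2$ and $P_1^d-P^d<\varepsilon^dP_1^d$.

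\emph{Step 3: two functions on $Z$.} By Lemma~\ref{lem:onZ}(1) there is $\Gamma_1\sim_\QQ\varepsilon H$ with $\Gamma_1\ge P_1-P$. Write $\Lambda_1=\frac1{N_1}|V_1|$, take $s_1\in V_1$ not vanishing on $Z$, and put $\Gamma_2=\frac1{N_1}\dv(s_1|_Z)+H\ge0$. Define
\[
\Gamma_Z=cm\,\Gamma_1+K_1\Gamma_2+K_1H=\lambda\dv(b)+\kappa H,\qquad\kappa=cm\varepsilon+2K_1 .
\]
Here $\lambda>0$ is rational and $b\in\CC(Z)^*$. As $\Gamma_Z$ is effective, $b\in R/I$. For every valuation $u$ of $\CC(Z)$ we have
\begin{equation}\label{eq:Gamma}
u(\Gamma_Z)\ge cm\big(\phi_\Lambda(u)-\phi_{\Lambda_1}(u)\big),\qquad u(\Gamma_Z)\ge K_1\max\{u(H),\phi_{\Lambda_1}(u)\}.
\end{equation}

Since $P^d>d\sigma H^d\ge d\sigma(P^{d-1}\cdot H)$, the divisor $P-\sigma H$ is big by Siu's criterion \cite[Theorem 2.2.15]{Laz}. Put $Q=mP-c_2\Gamma_Z$. Our choices give $c_2\kappa+d+1\le m\sigma$, so $Q-(d+1)H$ is big. By Lemma~\ref{lem:onZ}(2) there is $a\in\CC(Z)^*$ with
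\begin{equation}\label{eq:a}
u(a)+A_u(dz)+u(Q)>0\qquad\text{for all nontrivial }u.
\end{equation}
If $u$ is the order along a prime divisor of $Z\setminus W$, then $u(Q)\le0$ and $A_u(dz)=1$. Hence $a\in R/I$.

\emph{Step 4: positivity of log discrepancies on a wall.} Put
\[
A_0(v)=A_{X,B}(v)-m\,v(\Lambda)-k\,v(\Lambda_0)+v(M).
\]
The set $Z\cup W$ contains $\Nlc(X,B)$, both base loci and the support of $M$. So there is $c_3>0$ with $A_0(v)\ge-c_3(r+w)$ for all $v$. Choose lifts $\tilde a,\tilde b\in R$ by Lemma~\ref{lem:taylor}(2), with $l>\max\{2c_3,1/\lambda\}$. Define
\[
A(v)=A_0(v)+v(\tilde a),\qquad\psi(v)=r-\max\{\lambda v(\tilde b)+\kappa w,\ K_0w\}.
\]
We claim that
\begin{equation}\label{eq:wall}
\psi(v)=0\ \text{ and }\ r+w>0\quad\Longrightarrow\quad A(v)>0 .
\end{equation}

Such a $v$ is close to $Z$, and $v(\tilde b)\le r/\lambda<lr$. So $v(\tilde b)=\vb(b)$, and $\lambda v(\tilde b)+\kappa w=\vb(\Gamma_Z)\ge K_0w$. Thus $r=\vb(\Gamma_Z)$, and in particular $\vb$ is nontrivial. By \eqref{eq:Gamma} and Lemma~\ref{lem:taylor}(4),
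\[
m\phi_\Lambda(v)\le m\phi_\Lambda(\vb)+e=-\vb(mP)+e .
\]
We combine this with Lemma~\ref{lem:taylor}(3) and \eqref{eq:c1}. The terms $e$ cancel, and we get
\begin{align*}
A_0(v)&=A_{X,B}(v)-m\phi_\Lambda(v)-k\phi_{\Lambda_0}(v)+v(M-mD_2-kD_0)\\
&\ge A_{\vb}(dz)+\vb(mP)-(c+c_1)r\ \ge\ A_{\vb}(dz)+\vb(Q).
\end{align*}
By \eqref{eq:a}, $A_0(v)+\vb(a)>0$. Also $A_0(v)+lr>0$ by the choice of $l$. Since $v(\tilde a)\ge\min\{\vb(a),lr\}$, the claim follows.

\emph{Step 5: separation.} Let $\pi\colon Y\to X$ be a common log resolution of $B$, $I_Z$, $W$, $\Lambda$, $\Lambda_0$ and $\dv(\tilde a)$ on which $E_0$ appears. Put $\Theta=\sum_E\big(1-A(\ord_E)\big)E$. Then $A$ is the log discrepancy function of $(Y,\Theta)$, and
\begin{equation}\label{eq:class}
-(K_Y+\Theta)\sim_\QQ\pi^*(M-mD_2-kD_0-K_X-B)+mP_\Lambda+kP_{\Lambda_0}.
\end{equation}
The first summand is the pull-back of an ample divisor, and the others are semiample.

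The components of $\Theta$ not lying over $Z\cup W$ have coefficient at most one. Let $S$ be the sum of those among them with coefficient one. Write $\lfloor\Theta\rfloor-S=G^+-G^-$, with $G^\pm$ effective and without common components. The components of $G^+$ lie over $Z\cup W$ and satisfy $A\le0$. Split
\[
G^+=G_{\rm in}+G_{\rm out}
\]
according to whether $\psi>0$ or $\psi\le0$ on a component. The divisor $G_{\rm in}$ lies over $Z$. It contains $E_0$, by \eqref{eq:k} and because $\tilde a$ and $\tilde b$ do not vanish on $Z$.

The divisors $G_{\rm in}$ and $G_{\rm out}$ are disjoint. Suppose that a component of one met a component of the other, and consider the segment of monomial valuations joining them. On this segment $A$ is affine, hence nonpositive, and $r+w>0$. The function $\psi$ is continuous and rationally piecewise linear there, so it has a rational zero. This contradicts \eqref{eq:wall}.

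\emph{Step 6: lifting.} We apply Theorem~\ref{thm:inj} with $B_Y=S+\{\Theta\}$, $L=G^--G^+$ and $G=G^+$. Then $L-K_Y-B_Y$ is the class \eqref{eq:class}. The log canonical centres are the strata of $S$. By the normal crossing condition, none of them lies over $Z\cup W$. A large multiple of the ample divisor in \eqref{eq:class} therefore has a member that contains $Z\cup W$ but not the image of any stratum. A multiple of its pull-back, together with general members of the semiample summands, gives the divisor $G'$ required in the theorem.

It follows that $H^0(Y,G^-)\to H^0(G^+,G^-|_{G^+})$ is onto. So there is $g\in H^0(Y,G^-)\subseteq\CC(X)$ restricting to $1$ on the scheme $G_{\rm in}$ and to $0$ on the scheme $G_{\rm out}$. Then $\ord_E(g)=0$ on the components of $G_{\rm in}$, and $\ord_E(g)\ge0$ on those of $S$. On all other prime divisors, $\ord_E(g)\ge\ord_E\lfloor\Theta\rfloor$.

We check that $\tilde ag\in H^0(X,M)$. Let $E$ be a prime divisor of $X$, identified with its strict transform. If $E$ is a component of $S$ or $G_{\rm in}$, then $E\not\subseteq W$, so $\ord_E(M)=0$ and $\ord_E(\tilde ag)\ge0$. Otherwise we use that $B\ge0$. The coefficient of $E$ in $\Theta$ is then at least the integer $-\ord_E(M+\dv\tilde a)$, and so $\ord_E(\tilde ag)\ge-\ord_E(M)$. As $X$ is normal, $\tilde ag$ is a section of $M$.

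Finally, $\ord_{E_0}(\tilde ag)=0$, so this section does not vanish on $Z$.
\end{proof}

\section{The remaining case}

One would like to have Theorem~\ref{thm:main} at every point of every normal projective variety. We have neither a proof nor a counterexample.

By Theorem~\ref{thm:seshadri}, for a big divisor $D$ with $x\notin\Bm(D)$ one always has
\[
\xi_{\yb}(D)=\inf_{D'\succ D}\ses{D'}{\nu_1}.
\]
In view of \eqref{eq:izumi}, the criterion at $x$ is therefore equivalent to the continuity of $\ses{\cdot}{x}$ on $N^1(X)_\RR$.

Corollary~\ref{cor:positive} and Theorem~\ref{thm:limit} restrict a possible failure. The divisor $D$ cannot be nef. Every component $Z$ of $\Bp(D)$ through $x$ must be strictly contained in a component of $\Nlc(X,B)$, for every boundary $B$, and must satisfy $2\le\dim Z\le n-3$. In that situation the log discrepancy of a valuation close to $Z$ is no longer bounded below by a multiple of $-v(I_Z)$, and the proof of Lemma~\ref{lem:taylor}(3) breaks down.

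\end{document}
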